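\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prps}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{axm}{\sc Axiom}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{Inertial Updating with Convex Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} A decision maker follows \emph{Inertial Updating} if, on learning that the true distribution lies in a set, she adopts the element of that set nearest to her prior. Dominiak, Kovach, and Tserenjigmid (2025) characterize this model when the distance is continuous and reactions to all finite, non-convex sets are observed. We remove both requirements. On any domain containing the line segments, acyclicity and an Archimedean axiom characterize a larger class of distances, which includes the Kullback--Leibler divergence. A strengthening of acyclicity characterizes the continuous distances. This axiom asserts the existence of a sequence of tolerances, and we prove that an existential clause is unavoidable. With three or more states and convex information, the rules generated by continuous distances form a complete analytic set, so no countable list of universal axioms describes them.

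\section{Introduction}

Information often restricts probabilities without ruling out any state. A decision maker (DM) who is evaluating a treatment might be told:
\begin{itemize}
\item[(i)] \emph{The treatment helps between 60\% and 80\% of patients.}
\item[(ii)] \emph{Full recovery is less likely than partial recovery.}
\item[(iii)] \emph{Your patients are a mixture of two trial populations, in unknown proportions.}
\item[(iv)] \emph{Exactly one of these two forecasts is correct.}
\end{itemize}
Each statement describes a set of distributions. \citet*{DKT}, henceforth DKT, propose that the DM adopts the member of this set at the least subjective distance from her prior. Their main result (Theorem 1) is that seven axioms characterize this model, Inertial Updating, with a continuous and locally nonsatiated distance.

That result has two limitations. First, it needs the DM's response to statement (iv) for every pair of forecasts. These responses reveal her whole ranking of beliefs, and two of the seven axioms are stated in terms of them. Statements (i)--(iii), like ordinary events, describe convex sets, and the theorem does not apply if only such information is observed. Second, continuity excludes the leading example. We show that with three or more states no continuous distance reproduces Kullback--Leibler (KL) updating.

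This paper removes both limitations. Our characterizations hold on any domain that contains the line segments, that is, the statements of type (iii).

Theorem \ref{t:main} characterizes Inertial Updating with a \textbf{robustly quasiconvex} distance. This class contains every distance in DKT's theorem, as well as KL and their other unbounded divergences. Beyond the basic postulates there are two axioms, Informational Acyclicity and Informational Continuity. The distance has a formula: it is the volume of the set of beliefs revealed to be closer to the prior. On DKT's own domain, the theorem replaces their three technical axioms by one strictly weaker condition.

Theorem \ref{t:cont} characterizes DKT's class of continuous distances on the same general domains. Its key axiom, Robust Acyclicity, says that each comparison revealed by convex information admits a sequence of tolerances within which perturbations cannot reverse it.

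One would prefer a simpler axiom, and the natural conjecture is that acyclicity and continuity of the posterior suffice. Theorem \ref{t:limit} refutes this conjecture and a broad class of possible repairs. \textbf{With convex information and at least three states, no countable list of universal axioms characterizes Inertial Updating with a continuous distance.} Here universal axioms may involve limits and cycles of any length.

Section \ref{s:model} sets out the model, Section \ref{s:axioms} gives the characterizations, and Section \ref{s:limit} gives the impossibility result. Section \ref{s:lit} discusses earlier work, including the sources of the techniques we use. Appendix \ref{s:proofs} contains the proofs.

\section{Model}\label{s:model}

\subsection{Basic Setup}

Let $S=\{s_1,\dots,s_n\}$, $n\ge2$, be the states and let $X$ be a finite set of outcomes. Acts map states to lotteries in $\Delta(X)$, and $pEq$ is the act that pays $p$ on $E\subseteq S$ and $q$ elsewhere. Write $\Delta=\Delta(S)$ for the set of beliefs and $\Delta(E)$ for the face of beliefs supported in $E$. Closed and open segments are written $[\pi,\pi']$ and $(\pi,\pi')$. The smallest face containing $\pi$ and $\pi'$ is
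\[\Delta(\pi,\pi')=\Delta(\supp\pi\cup\supp\pi').\]
Any two distinct points of $[\pi,\pi']$ determine this same face, and $(\pi,\pi')$ lies in its relative interior, denoted $\ri$.

\subsection{Information Constraints}

\begin{defn}
A \textbf{domain} is a collection $\mathscr D$ of nonempty closed subsets of $\Delta$ that contains $\Delta$ and every segment $[\pi,\pi']$, singletons included. Its members are \textbf{information constraints}.
\end{defn}

The main example is $\mathscr C$, the collection of all nonempty closed convex sets. The sets defined by finitely many linear inequalities form a smaller domain. DKT's domain $\mathscr I$ consists of $\mathscr C$ and all nonempty finite sets.

\subsection{Belief Revision and Inertial Updating}

The primitive is a family $\{\succsim_I\}_{I\in\mathscr D}$ of preferences over acts, with initial preference ${\succsim}={\succsim_\Delta}$. The next two definitions are DKT's, stated for a general domain.

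\begin{defn}\label{d:dist}
A \textbf{distance function} with respect to $\mu\in\Delta$ is a map $d:\Delta\to\R$ such that
\begin{itemize}
\item[(i)] if $\pi\ne\pi'$ and $d(\pi)=d(\pi')$, then $d$ takes a smaller value somewhere on $(\pi,\pi')$;
\item[(ii)] $\mu$ is the unique minimizer of $d$.
\end{itemize}
It is \textbf{locally nonsatiated} if it has no other local minimizer. A \textbf{tie-breaker} is a strict total order on $\Delta$ that puts $\pi$ before $\pi'$ whenever $d(\pi)<d(\pi')$.
\end{defn}

\begin{defn}
An \textbf{Inertial Updating} representation consists of a nonconstant utility $u$, a full-support prior $\mu$, a distance function $d$ with respect to $\mu$, and a tie-breaker, with the following property. For each $I\in\mathscr D$, the set of minimizers of $d$ on $I$ has a first element $\mu_I$, and $\succsim_I$ is the subjective expected utility (SEU) preference given by $(u,\mu_I)$.
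\end{defn}

By property (i), a minimizer on a convex set is unique, so the tie-breaker matters only for non-convex constraints.

\subsection{Notions of Distance}

\begin{defn}
A function $d$ is \textbf{robustly quasiconvex} if, for all distinct $a,b\in\Delta$ and $m\in(a,b)$, there is $\epsilon>0$ such that
\[d(m')<\max\{d(a'),d(b')\}\]
whenever $a',b',m'\in\Delta(a,b)$ are within $\epsilon$ of $a,b,m$, respectively.
\end{defn}

Thus $d$ is strictly quasiconvex, and the defining inequality survives small perturbations that make no new state possible.

DKT's \emph{Bayesian divergences} are the functions $-\sum_i\mu_i\sigma(\pi_i/\mu_i)$ with $\sigma$ strictly concave and $\sigma(1)=0$. If $\sigma(0):=\sigma(0+)$ is finite, this is a continuous distance function. If $\sigma(0)=-\infty$, as for the KL divergence $\sigma=\log$, DKT extend it to the boundary by
\begin{equation}\label{e:ext}
d(\pi)=\Lambda\Big(-\sum_{s_i\in\supp\pi}\mu_i\,\sigma(\pi_i/\mu_i)\Big)-|\supp\pi|,\qquad \Lambda(t)=\frac1{1+e^{-t}}.
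\end{equation}

\begin{prps}\label{p:dist}
\begin{itemize}
\item[(i)] Every continuous distance function is robustly quasiconvex. Every robustly quasiconvex distance function is locally nonsatiated.
\item[(ii)] If $\sigma(0)=-\infty$, then \eqref{e:ext} is a robustly quasiconvex distance function and attains a minimum on each $I\in\mathscr I$.
\item[(iii)] If $n\ge3$, no continuous distance function selects the KL minimizer from every segment that contains a full-support belief.
\end{itemize}
\end{prps}

\section{Axiomatic Characterization}\label{s:axioms}

We keep the first three axioms of DKT. Together they say that the DM has SEU preferences, fixed tastes, and a posterior inside the constraint.

\begin{axm}[\textbf{Standard Postulates}]
Each $\succsim_I$ is a nontrivial weak order satisfying the Archimedean, independence, and monotonicity axioms of \citet{AA}. All $\succsim_I$ agree on lotteries. If $f(s)\succsim g(s)$ for all $s$, strictly for some $s$, then $f\succ g$.
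\end{axm}

\begin{axm}[\textbf{Compliance}]
$pEq\sim_{\{\pi\}}\pi(E)p+(1-\pi(E))q$ for all $p,q,E$, and $\pi$.
\end{axm}

\begin{axm}[\textbf{Internal Consistency}]
Each $I\in\mathscr D$ contains a belief $\pi$ with ${\succsim_I}={\succsim_{\{\pi\}}}$.
\end{axm}

Say that $\pi$ is \emph{revealed closer} than $\pi'$, written $\pi\lhd\pi'$, if $\pi\neq\pi'$ and ${\succsim_I}={\succsim_{\{\pi\}}}$ for some $I\in\mathscr D$ containing both. Let $\preceq$ be the reflexive and transitive closure of $\lhd$. The next axiom is the strong axiom of \citet{Hou}, applied to beliefs.

\begin{axm}[\textbf{Informational Acyclicity}]
There is no cycle $\pi_1\lhd\pi_2\lhd\dots\lhd\pi_k\lhd\pi_1$.
\end{axm}

\begin{axm}[\textbf{Informational Continuity}]
If $f\succ_{[\pi,\pi']}g$ and $\rho\in\Delta(\pi,\pi')$, then
\[f\succ_{[(1-\alpha)\pi+\alpha\rho,\ \pi']}g\quad\text{for all sufficiently small }\alpha>0.\]
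\end{axm}

In terms of statement (iii), a small correction to the description of one trial population does not overturn a strict preference. The axiom does not apply if the correction introduces a state that both populations had excluded. This exception is what admits KL.

\begin{thm}\label{t:main}
Let $\mathscr D$ be any domain. A family $\{\succsim_I\}_{I\in\mathscr D}$ satisfies Axioms 1--5 if and only if it has an Inertial Updating representation with a robustly quasiconvex distance function. One may take
\begin{equation}\label{e:vol}
d(\pi)=\sum_{E\subseteq S,\ |E|\ge2}\vol_E\{\rho\in\Delta(E):\rho\preceq\pi\},
\end{equation}
where $\vol_E$ is Lebesgue measure on the face $\Delta(E)$.
\end{thm}

In place of acyclicity, DKT use \emph{Informational Betweenness}: if $I_2\subseteq I'\subseteq I_1$ and ${\succsim_{I_1}}={\succsim_{I_2}}$, then ${\succsim_{I'}}={\succsim_{I_1}}$. On their domain the two conditions are equivalent.

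\begin{cor}\label{c:dkt}
A family $\{\succsim_I\}_{I\in\mathscr I}$ satisfies Axioms 1--3, Informational Betweenness, and Informational Continuity if and only if it has an Inertial Updating representation with a robustly quasiconvex distance function.
\end{cor}

Informational Continuity thus replaces their Extremeness, Revealed Transitivity, and Revealed Consistency. By their theorem and Proposition \ref{p:dist}, their axioms imply ours, and the converse fails when $n\ge3$.\footnote{Proposition \ref{p:dist}(i) also shows that Extremeness is redundant in DKT's theorem. Their proof uses it only to obtain local nonsatiation, in Steps 10--11 of the proof of their Theorem 2.} Some condition of this kind is needed for any representation to exist.\footnote{Let $n\ge3$ and let the DM minimize first $\|\pi-\mu\|_\infty$, then $\|\pi-\mu\|_2$, then a fixed total order. This rule on $\mathscr I$ is acyclic. Each small sphere $\|\pi-\mu\|_\infty=c$ contains a nondegenerate segment, so a distance function takes two values on it. Choices from pairs order these values by $c$. A representation would therefore give uncountably many disjoint open intervals in $\R$.}

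On convex information, by contrast, Informational Betweenness is too weak, even when supplemented by a ban on cycles up to any given length.

\begin{prps}\label{p:cycle}
Let $n\ge3$ and $k\ge3$. There is a family on $\mathscr C$ that satisfies Axioms 1--3, Informational Betweenness, and Informational Continuity, and whose shortest cycle has length $k$.
\end{prps}

\subsection{Continuous Distances}

A continuous distance also rules out certain approximate cycles. A \emph{chain} from $\pi_0$ to $\pi_l$ is any finite sequence of beliefs $\pi_0,\dots,\pi_l$. The \emph{gap} of its $j$th step is $0$ if $\pi_{j-1}\lhd\pi_j$, and is $\|\pi_j-\pi_{j-1}\|$ otherwise. Given positive numbers $\epsilon=(\epsilon_1,\epsilon_2,\dots)$, the chain is \emph{$\epsilon$-tight} if its $k$th largest gap is at most $\epsilon_k$ for each $k\le l$.

\begin{axm}[\textbf{Robust Acyclicity}]
Let $I\in\mathscr D$ be convex, ${\succsim_I}={\succsim_{\{\pi\}}}$, and $\pi'\in I\setminus\{\pi\}$. Then there is a sequence $\epsilon$ of positive numbers such that no chain from $\pi'$ to $\pi$ is $\epsilon$-tight.
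\end{axm}

Here the DM has revealed that $\pi'$ is farther from her prior than $\pi$. The axiom says that one cannot travel back from $\pi'$ to $\pi$ by outward steps and small perturbations. Any number of perturbations is allowed, provided their sizes decay fast enough.

\begin{thm}\label{t:cont}
Let $\mathscr D$ be any domain. A family $\{\succsim_I\}_{I\in\mathscr D}$ satisfies Axioms 1--4 and 6 if and only if it has an Inertial Updating representation with a continuous, locally nonsatiated distance function. If $\mathscr D\subseteq\mathscr C$, Axiom 4 can be omitted.
\end{thm}

This is the representation in DKT's theorem, obtained with no need for non-convex information. Both of our theorems use the presence of all segments. We do not treat arbitrary data sets, or distances that fail robust quasiconvexity.

\section{The Limits of Universal Axioms}\label{s:limit}

Can the existential clause in Robust Acyclicity be eliminated? To make the question precise, fix $u$ and a full-support prior $\mu$, and give $\mathscr C$ the Hausdorff metric, under which it is compact. Let $\mathscr R$ be the set of continuous maps $C:\mathscr C\to\Delta$ with $C(I)\in I$ and $C(\Delta)=\mu$. With the uniform metric, $\mathscr R$ is a Polish (complete and separable) space. Setting $\mu_I=C(I)$ turns each $C\in\mathscr R$ into a family satisfying Axioms 1--3 and 5. Let $\mathscr R_c$ be the set of rules in $\mathscr R$ that have a representation with a continuous distance.

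\begin{defn}
An axiom on $\mathscr R$ is \textbf{universal} if it is equivalent to a statement ``$(C,w)\in B$ for all $w\in W$,'' where $W$ is Polish and $B\subseteq\mathscr R\times W$ is Borel.
\end{defn}

In other words, the rules that satisfy the axiom form a co-analytic set. This class is closed under countable conjunction, countable disjunction, and quantification over all acts, constraints, or sequences of them. It includes Informational Betweenness and Informational Acyclicity. It also includes the natural simplification of Robust Acyclicity, which asks for each $k$ that some $\epsilon>0$ exclude the chains having at most $k$ nonzero gaps, all smaller than $\epsilon$.

An analytic set is \emph{complete analytic} if every analytic subset of $\mathbb N^{\mathbb N}$ is its preimage under a continuous map. Such a set is not co-analytic, and in particular not Borel.

\begin{thm}\label{t:limit}
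Let $n\ge3$. There are a Cantor set $Q$ and a continuous map $K\mapsto C_K$ from the nonempty compact subsets of $Q$ into $\mathscr R$ such that every $C_K$ satisfies Informational Acyclicity and
\[C_K\in\mathscr R_c\quad\Longleftrightarrow\quad K\text{ is uncountable}.\]
The set $\mathscr R_c$ is complete analytic. Hence no countable collection of universal axioms characterizes it.
\end{thm}

Every $C_K$ is an Inertial Updating rule by Theorem \ref{t:main}. The difficulty lies entirely in the continuity of the distance, which is a further reason to work with robust quasiconvexity. The restriction $n\ge3$ is sharp. With two states, an acyclic rule in $\mathscr R$ selects the Euclidean nearest point, by Steps 1--2 in the proof of Theorem \ref{t:main}.

For intuition, note that convex information reveals only the tangents to the iso-distance curves. Recovering the curves means solving a differential equation. For $C_K$, a solution closes up around the prior only if it spends at least half a turn on a family of spirals indexed by $K$. If $K$ is countable, each closed curve must contain an arc of one spiral, and uncountably many curves cannot do so without meeting. If $K$ is uncountable, an atomless measure spreads the delay over the spirals, and the curves can be kept disjoint.

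\section{Related Literature}\label{s:lit}

The model and Axioms 1--3 are due to DKT. Earlier, \citet{Csi} derived distance minimization on linear constraints from regularity and locality axioms, which force the distance to be additively separable. We impose no separability.

The closest precedent for Theorem \ref{t:main} is \citet{PW}. They show that a continuous, Pareto optimal choice function on compact convex sets maximizes a real-valued function if and only if it satisfies the strong axiom. Theorem \ref{t:main} uses no monotonicity, needs only segments, and weakens continuity enough to admit KL. It also identifies a class of functions for which the continuity axiom is necessary. In their two-dimensional case, independence of irrelevant alternatives suffices. Proposition \ref{p:cycle} shows that this fails around an interior prior; its proof uses the rotation example of \citet{Asp}. Measuring contour sets to construct a utility goes back to \citet{Neu}.

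For linear budgets, \citet{HR} obtain semicontinuous utilities from the strong axiom, and \citet{Reny} obtains quasiconcave utilities for arbitrary data. \citet{DP} show that every cyclically quasi-monotone operator on a separable Banach space has a lower semicontinuous quasiconvex potential. \citet{QT} characterize the data that admit a convex or strictly convex completion, and give conditions under which semicontinuity or continuity can be added. It is known in this literature that continuity is not automatic. Theorems \ref{t:cont} and \ref{t:limit} determine, for convex information, when it is available and how complex that condition must be.

The technique behind Theorem \ref{t:cont} comes from topological dynamics. Our tight chains adapt the $\Sigma$-chains that \citet{Wis}, building on \citet{FP}, uses to describe the generalized recurrent set of \citet{Aus}. Related results on continuous extensions of preorders appear in \citet{Lev} and \citet*{NOQ}.

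Theorem \ref{t:limit} exploits the classical non-uniqueness of solutions to non-Lipschitz differential equations. In consumer theory, \citet{MC} showed that demand need not identify a continuous preference without a Lipschitz condition. \citet*{CES} study universal axiomatizability in first-order logic, whereas our notion also allows limits. We know of no earlier result showing that continuous rationalizability on convex sets is non-Borel.

\appendix
\section{Proofs}\label{s:proofs}

Below, beliefs are denoted by Latin letters and $\pi$ is the usual constant.

By the Anscombe--Aumann theorem, Axiom 1 gives SEU representations with a common nonconstant $u$ and unique beliefs $C(I)$, where $\mu=C(\Delta)$ has full support. Axiom 2 says that $C(\{x\})=x$, and Axiom 3 then says that $C(I)\in I$. Conversely, any such $(u,C)$ satisfies Axioms 1--3. Thus $x\lhd y$ means that $x=C(I)$ and $y\in I\setminus\{x\}$ for some $I$. Any two distinct beliefs rank some pair of acts strictly oppositely, so by compactness Axiom 5 is equivalent to
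\begin{equation}\label{e:cont}
\lim_{\alpha\downarrow0}C[(1-\alpha)x+\alpha z,\,y]=C[x,y]\qquad\text{for all }x,y\text{ and all }z\in\Delta(x,y).
\end{equation}

\subsection{Proof of Proposition \ref{p:dist}}

\textbf{(i)} Let $d$ be a continuous distance function, $a\ne b$, and $c=\max\{d(a),d(b)\}$. A component of $\{d>c\}$ in $[a,b]$ would be an open segment with $d=c$ at both ends, contrary to Definition \ref{d:dist}(i). So $d$ is quasiconvex. Suppose $d(m)=c$ for some $m\in(a,b)$. Then each of $[a,m)$ and $(m,b]$ contains a point with $d<c$: either the endpoint, or a point supplied by Definition \ref{d:dist}(i). This contradicts quasiconvexity. Hence $d$ is strictly quasiconvex, and robustly so by continuity.

For any strictly quasiconvex distance function and $x\ne\mu$, we have $d<d(x)$ on $(\mu,x)$. This gives local nonsatiation.

\textbf{(ii)} Let $G=\Delta(E)$ with $|E|\ge2$. On $\ri G$, the function $d$ is an increasing continuous transformation of a strictly convex function. It is less than $1-|E|$ there and tends to $1-|E|$ at the relative boundary. On that boundary, $d>1-|E|$. So $\tilde d=\min\{d,1-|E|\}$ is continuous on $G$.

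If $\Delta(a,b)=G$ and $m\in(a,b)$, then $\tilde d(m)<\max\{\tilde d(a),\tilde d(b)\}$, and this persists under small perturbations in $G$. Since $\tilde d\le d$, with equality near $m$, the function $d$ is robustly quasiconvex. This implies Definition \ref{d:dist}(i), and Jensen's inequality gives (ii). If $G$ is the smallest face containing a closed convex set $I$, then $I$ meets $\ri G$. A minimizer of $\tilde d$ on $I$ therefore lies in $\ri G$ and minimizes $d$.

\textbf{(iii)} Take distinct $x,y$ with support $S\setminus\{s_n\}$, so close that
\[\sum_{i<n}\mu_i\frac{|x_i-y_i|}{\min\{x_i,y_i\}}<\mu_n.\]
Let $y^k\to y$ have full support. Consider $t\mapsto\sum_i\mu_i\log((1-t)x_i+ty^k_i)$ on $(0,1]$. The last term has derivative $\mu_n/t\ge\mu_n$, so the sum is strictly increasing for large $k$. Hence KL selects $y^k$ from $[x,y^k]$. A continuous distance that did the same would be minimized on $[x,y]$ at $y$. By symmetry it would also be minimized at $x$, contrary to Definition \ref{d:dist}(i). \qed

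\subsection{Proof of Theorem \ref{t:main}}

\textbf{Sufficiency.} By Axiom 4, $\preceq$ is a partial order. Let $L(x)=\{z:z\preceq x\}$, and call $L\subseteq\Delta$ a \emph{lower set} if $L(x)\subseteq L$ for all $x\in L$. Unions of lower sets are lower sets. Write $x\leadsto y$ if $x\ne y$ and $C[x,y]=x$. This implies $x\lhd y$.

\medskip\noindent\textbf{Step 1.} \emph{If $C(I)\in I'\subseteq I$, then $C(I')=C(I)$.}

Otherwise $C(I)\lhd C(I')\lhd C(I)$. In particular, if $I$ is convex, then $C(I)\leadsto y$ for every other $y\in I$.

\medskip\noindent\textbf{Step 2.} \emph{Let $c=C[a,b]$, $q\in(c,b]$, and $p\in[c,q)$. Then $p\leadsto q$. Consequently, every $m\in(a,b)$ satisfies $m\leadsto a$ or $m\leadsto b$, and every lower set is convex.}

If $p=c$, use Step 1. Otherwise identify the line with $\R$ so that $c<p<q$, and set $\varphi(t)=C[t,q]$ for $t\in[c,p]$. Since $\Delta(t,q)$ contains $a$ and $b$, the function $\varphi$ is continuous by \eqref{e:cont}. By Step 1, $\varphi(c)=c$, and $\varphi(t)\ge p$ implies $\varphi(t)=\varphi(p)$. If $\varphi(p)>p$, then $\varphi$ would skip the value $p$. Hence $\varphi(p)=p$.

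\medskip\noindent\textbf{Step 3.} \emph{Let $L$ be a lower set, $a\ne b$, and $G=\Delta(a,b)$. If $a$ and $b$ lie in the closure of $M=L\cap G$, then $(a,b)$ lies in the interior of $M$ relative to the affine hull of $G$.}

We first show that this interior is nonempty. The convex set $M$ is not a point and lies in no proper face of $G$, so $\ri M\subseteq\ri G$. By Step 1, there are $x,y\in\ri M$ with $x\leadsto y$. Let $e$ be a vertex of $G$. By \eqref{e:cont}, $w=C[(1-\alpha)x+\alpha e,y]$ differs from $y$ for small $\alpha>0$. Then $w\lhd y$, so $w\in M$. The affine hull of $M$ contains $y$ and $w$, hence $(1-\alpha)x+\alpha e$, hence $e$. So $M$ has full dimension in $G$. Fix an interior point $o$ of $M$.

Now choose new points $x,y\in(a,b)$ with $x\leadsto y$, and put $x_\alpha=x+\alpha(x-o)$. Since $x\in\ri G$, for small $\alpha$ the point $x_\alpha$ is a mixture of $x$ with a fixed point of $G$. By \eqref{e:cont}, we can fix $\alpha>0$ such that $w=C[x_\alpha,y]\ne y$. Thus $w\lhd y$, and $w=(1-t)x_\alpha+ty$ for some $t\in[0,1)$. With $\beta=(1-t)\alpha>0$,
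\[z:=\frac{w+\beta o}{1+\beta}=\frac{(1-t)(1+\alpha)x+ty}{1+\beta}\in[x,y].\]
Let $L'=L\cup L(w)$ and $M'=L'\cap G$. By Step 2, $M'$ is convex. It contains $w$ and has $o$ as an interior point, so $z$ is an interior point. Since $a$ and $b$ lie in the closure of $M'$, all of $(a,b)$ is interior to $M'$.

In particular $y\in L'$. Acyclicity and $w\lhd y$ exclude $y\in L(w)$, so $y\in L$. But then $w\in L$, and $M'=M$.

\medskip\noindent\textbf{Step 4.} \emph{The function $d$ in \eqref{e:vol} satisfies}
\begin{equation}\label{e:mono}
x\lhd y\ \Rightarrow\ d(x)\le d(y),\qquad\qquad x\leadsto y\ \Rightarrow\ d(x)<d(y).
\end{equation}

The sets in \eqref{e:vol} are convex, hence measurable. The first implication holds because $L(x)\subseteq L(y)$. Let $x\leadsto y$, $G=\Delta(x,y)$, and $m\in(x,y)$. By Step 3, $m$ is interior to $L(y)\cap G$. If $m$ were in the closure of $L(x)\cap G$, Step 3 would give $(x,m)\subseteq L(x)$. That is impossible, since $x\lhd z$ for every $z\in(x,m)$. So a neighborhood of $m$ in $G$ lies in $L(y)\setminus L(x)$, and $d(x)<d(y)$.

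\medskip\noindent\textbf{Step 5.} \emph{Under Axioms 1--4, any $d$ satisfying \eqref{e:mono} gives an Inertial Updating representation.}

The point $C(I)$ minimizes $d$ on $I$, and by Step 1 it is the unique minimizer when $I$ is convex. Applying this to segments and to $\Delta$ gives both parts of Definition \ref{d:dist}. Extend $\preceq$ to a total order by Szpilrajn's theorem. Rank beliefs first by $d$ and then by this order. This is a tie-breaker under which $C(I)$ comes first in $I$.

\medskip\noindent\textbf{Step 6.} \emph{The function $d$ in \eqref{e:vol} is robustly quasiconvex.}

It is strictly quasiconvex by Steps 2 and 4. Suppose robustness fails at $m\in(a,b)$. Then there are $a_k\to a$, $b_k\to b$, and $m_k\to m$ in $\Delta(a,b)$ with $d(m_k)\ge\max\{d(a_k),d(b_k)\}$. Choose $a',b'\in(a,b)$ with $m\in(a',b')$. Let $c=\max\{d(a'),d(b')\}$ and let $L$ be the lower set $\{d\le c\}$.

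By Step 3 applied to $a',b'$, we have $m_k\in L$ for large $k$, and so $a_k,b_k\in L$. By Step 3 applied to $a,b$, we have $d\le c$ on $(a,b)$. Strict quasiconvexity then gives $d<c$ on $(a,b)$, contrary to the definition of $c$.

\medskip\noindent\textbf{Necessity.} Axioms 1--3 are immediate. Axiom 4 holds because $x\lhd y$ puts $x$ before $y$ in the tie-breaker. Suppose \eqref{e:cont} fails. Then there are $x_k\to x$ in $\Delta(x,y)$ such that $z_k=C[x_k,y]$ converges to a point $z\ne w:=C[x,y]$. Both $w$ and $z$ lie in $[x,y]$, so $\Delta(w,z)=\Delta(x,y)$.

Take $m\in(w,z)$ and $m_k\in[x_k,y]$ with $m_k\to m$. For large $k$, robust quasiconvexity gives
\[d(m_k)<\max\{d(w),d(z_k)\}\quad\text{and}\quad d(m)<\max\{d(w),d(z_k)\}.\]
These cannot both hold, because $d(z_k)\le d(m_k)$ and $d(w)\le d(m)$. \qed

\subsection{Proof of Corollary \ref{c:dkt}}

Under Axioms 1--3, Informational Betweenness is equivalent to the property in Step 1 above. It implies that property on taking $I_2=\{C(I_1)\}$, and the converse is immediate. In particular it follows from Axiom 4.

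Conversely, given that property, $x\lhd y$ holds on $\mathscr I$ exactly when $x\ne y$ and $C(\{x,y\})=x$. So $\lhd$ is asymmetric and ranks every pair. It has no cycle of length three, because $C(\{x,y,z\})$ is revealed closer than the other two points. It is therefore transitive, and Axiom 4 holds. Now apply Theorem \ref{t:main}. \qed

\subsection{Proof of Proposition \ref{p:cycle}}

Identify the affine hull of $\Delta$ with $\R^2\times\R^{n-3}$, placing $\mu$ at the origin. Let $J$ be the counterclockwise quarter turn of $\R^2$. Put $\tau=\tan(\pi/k)$ and $v(x,z)=(x+\tau Jx,z)$. For $I\in\mathscr C$, let $C(I)$ be the point $p\in I$ such that
\begin{equation}\label{e:vi}
v(p)\cdot(q-p)\ge0\qquad\text{for all }q\in I.
\end{equation}
A solution exists, by Brouwer's theorem applied to $p\mapsto\operatorname{proj}_I(p-v(p))$. It is unique because $(v(p)-v(q))\cdot(p-q)=\|p-q\|^2$. Condition \eqref{e:vi} passes to Hausdorff limits and to subsets containing $p$. Hence $C$ is continuous and satisfies Informational Betweenness. Also $C(\Delta)=\mu$, and $p\lhd q$ if and only if $p\ne q$ and $v(p)\cdot(q-p)\ge0$.

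Let $\psi(\phi)=\cos\phi-1+\tau\sin\phi$. Then $\psi(2\pi/k)=0$ and $\psi<0$ on $(2\pi/k,2\pi)$. The first fact shows that the vertices of a small regular $k$-gon centered at the origin of $\R^2\times\{0\}$ form a cycle.

Now take points $p_j=(x_j,z_j)$ indexed modulo $l$, where $2\le l<k$. View $x_j$ as a complex number and write $x_j=\sum_{h=0}^{l-1}c_he^{2\pi ihj/l}$. Then
\[\sum_jv(p_j)\cdot(p_{j+1}-p_j)=l\sum_{h=1}^{l-1}|c_h|^2\,\psi(2\pi h/l)-\frac12\sum_j\|z_{j+1}-z_j\|^2.\]
This is negative unless all the $p_j$ coincide, so there is no cycle of length $l$. \qed

\subsection{Proof of Theorem \ref{t:cont}}

\textbf{Sufficiency.} If $\mathscr D\subseteq\mathscr C$, Axiom 6 implies Axiom 4, since a cycle supplies a return chain whose gaps are all zero.

Fix $x\leadsto y$ and take $\epsilon$ from Axiom 6 for $I=[x,y]$. Shrinking its terms, assume $\epsilon_k\to0$. Define
\[\omega(0)=0,\qquad\omega(t)=\frac1{\min\{k:\epsilon_k<t\}}\quad(t>0).\]
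Then $\omega\le1$, and $\omega(t)\to0$ as $t\to0$. Let the cost of a chain be the sum of $\omega$ over its gaps. If a chain is not $\epsilon$-tight, then for some $k$ it has $k$ gaps exceeding $\epsilon_k$, so it costs at least $1$.

Let $D_{xy}(z)\in[0,1]$ be the infimum cost of a chain from $z$ to $x$. Then $D_{xy}(x)=0$ and $D_{xy}(y)=1$. Adding one step at the start of a chain shows that
\[|D_{xy}(z)-D_{xy}(z')|\le\omega(\|z-z'\|),\qquad z\lhd z'\ \Rightarrow\ D_{xy}(z)\le D_{xy}(z').\]
In particular $D_{xy}$ is continuous.

The open sets $\{(z,z'):D_{xy}(z)<D_{xy}(z')\}$ cover the set of all pairs with $z\leadsto z'$. Since $\Delta\times\Delta$ is second countable, countably many of them suffice. Let $D_1,D_2,\dots$ be the corresponding functions. Then $d=\sum_j2^{-j}D_j$ is continuous and satisfies \eqref{e:mono}. Step 5 in the proof of Theorem \ref{t:main} gives the representation, and Proposition \ref{p:dist}(i) gives local nonsatiation.

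\medskip\noindent\textbf{Necessity.} Axioms 1--4 hold as before. Let $I$ be convex, $x=C(I)$, and $y\in I\setminus\{x\}$. Then $\gamma=d(y)-d(x)>0$. By uniform continuity, choose $\epsilon_k>0$ so that $\|a-b\|\le\epsilon_k$ implies $|d(a)-d(b)|\le2^{-k-1}\gamma$. The value of $d$ does not fall along steps with zero gap. Along an $\epsilon$-tight chain it therefore falls by at most $\gamma/2$, so no such chain leads from $y$ to $x$. \qed

\subsection{Proof of Theorem \ref{t:limit}}

\textbf{Step 1.} \emph{A differential equation.}

Let $Q=\{\sum_{j\ge1}b_j8^{-j}:b_j\in\{0,1\}\}$, a null set. Its complement in $[0,1)$ consists of $(1/7,1)$ and, for each $j\ge0$, of $2^j$ intervals of length less than $8^{-j}$. An interval of length $\ell$ contributes $\sqrt{8\ell}$ to $\int_0^1\dist(y,Q+\Z)^{-1/2}dy$, so this integral is finite. Let $A$ be twice its value. For nonempty compact $K\subseteq Q$, define
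\[f_K(y)=A\,\dist(y,K+\Z)^{1/2},\qquad T_K=\int_0^1\frac{dy}{f_K(y)}\le\frac12.\]

Let $\nu$ be a probability measure on $K$. Let $\lambda$ be the $1$-periodic measure on $\R$ that equals $dy/f_K(y)+(1-T_K)\nu$ on $[0,1)$. Define $H$ by $H(0)=0$ and $H(b)-H(a)=\lambda([a,b))$ for $a<b$. Then $H$ is strictly increasing and left-continuous, and $H(y+1)=H(y)+1$. It is continuous if $\nu$ is atomless.

The function $Y(t)=\max\{y:H(y)\le t\}$ is continuous and nondecreasing. It satisfies $Y(t+1)=Y(t)+1$, $Y(H(y))=y$, and
\begin{equation}\label{e:HY}
y<Y(t)\ \Rightarrow\ H(y)<t,\qquad\qquad y>Y(t)\ \Rightarrow\ H(y)>t.
\end{equation}
It carries Lebesgue measure to $\lambda$. Since $f_K$ vanishes on the null set $K+\Z$, which contains all atoms of $\lambda$, we have for $t<t'$
\[\int_t^{t'}f_K(Y(\tau))\,d\tau=\int_{[Y(t),Y(t')]}f_K\,d\lambda=Y(t')-Y(t).\]
So $Y'=f_K(Y)\in[0,A]$. Where $Y'>0$, the function $Y'$ is locally Lipschitz, and differentiating $(Y')^2=A^2\dist(Y,K+\Z)$ gives $|Y''|\le A^2/2$ almost everywhere. As $Y'$ is continuous and vanishes elsewhere, it is $A^2/2$-Lipschitz on $\R$.

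\medskip\noindent\textbf{Step 2.} \emph{A vector field and a candidate distance.}

Choose affine coordinates $p=(x,z)\in\R^2\times\R^{n-3}$ with $\mu$ at the origin. Scale them so that $\Delta\subseteq U:=\{\|z\|<1\}$ and the disc $\{(x,0):\|x\|\le2\}$ lies in the interior of $\Delta$. Let $J$ be the counterclockwise quarter turn, and put $\delta=1/(2(A+1)^2)$.

For $p\in U$ let $r=\|x\|/\sqrt{1-\|z\|^2}$, so that $r\le1$ if and only if $\|p\|\le1$. When $r>1$, let $\theta=2\pi t$ be the polar angle of $x$, and set
\[y=t+\delta^{-1}\log(r-1),\qquad\kappa=\frac{\delta(r-1)(f_K(y)-1)}{2\pi r}.\]
Define
\[
v_K(p)=\begin{cases}p&\text{if }r\le1,\\ \big(r^{-2}(x-\kappa Jx),\,z\big)&\text{if }r>1,\end{cases}
\qquad
D(p)=\begin{cases}\|p\|&\text{if }r\le1,\\ 1+e^{H(y)-t}&\text{if }r>1.\end{cases}
\]
Both are unchanged when $t$ is replaced by $t+1$. The field $v_K$ does not depend on $\nu$, and it is jointly continuous in $(K,p)$.

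Since $H(y)-y$ is bounded, $D\to1$ as $r\downarrow1$. Hence $D$ is lower semicontinuous on $U$, and it is continuous if $\nu$ is atomless.

\medskip\noindent\textbf{Step 3.} \emph{For each $p\in U$ there is a strictly convex $C^1$ function $\Phi$ with $\nabla\Phi(p)=2v_K(p)$ such that, for $q\in U$,}
\begin{equation}\label{e:Phi}
\Phi(q)<\Phi(p)\ \Rightarrow\ D(q)<D(p),\qquad\qquad\Phi(q)>\Phi(p)\ \Rightarrow\ D(q)>D(p).
\end{equation}

If $\|p\|\le1$, take $\Phi=\|\cdot\|^2$. Otherwise write $D(p)=1+e^s$ and define the $2\pi$-periodic functions
\[\rho(\theta)=\delta\Big(Y\Big(\frac\theta{2\pi}+s\Big)-\frac\theta{2\pi}\Big),\qquad g=\frac1{1+e^\rho}.\]
Let $N(x)=\|x\|g(\theta)$ and $\Phi(x,z)=N(x)^2+\|z\|^2$.

By Step 1, $\rho'$ is Lipschitz, $|\rho'|\le1/4$, and $|\rho''|\le1/4$ almost everywhere. We have
\[g'=-g(1-g)\rho',\qquad g''=g(1-g)\big((1-2g)(\rho')^2-\rho''\big),\]
so $g+g''\ge g/2>0$ almost everywhere. Along a line at distance $h>0$ from the origin, $N$ has a locally Lipschitz derivative, and its second derivative is $(g+g'')h^2/\|x\|^3$ almost everywhere. So $N$ and $N^2$ are strictly convex on such lines. On lines through the origin, $N^2$ is strictly convex by homogeneity. Thus $\Phi$ is strictly convex and $C^1$.

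Let $q\in U$. If $\|q\|\le1$, then $\Phi(q)<1$ and $D(q)\le1<D(p)$. Otherwise, in the coordinates of $q$, the number $\Phi(q)-1$ has the sign of $rg(\theta)-1$, which is the sign of $y-Y(t+s)$. At $p$ itself, $t+s=H(y)$, so $Y(t+s)=y$ and $\Phi(p)=1$. Now \eqref{e:Phi} follows from \eqref{e:HY}.

Finally, $N\nabla N=g^2\big(x+(g'/g)Jx\big)$. At $p$ we have $g=1/r$ and $g'/g=-(1-g)\rho'=-\kappa$, because $Y'(t+s)=f_K(y)$. Hence $\nabla\Phi(p)=2v_K(p)$.

\medskip\noindent\textbf{Step 4.} \emph{The rule $C_K$.}

Let $I\in\mathscr C$. By lower semicontinuity, $D$ has a minimizer $p$ on $I$. By \eqref{e:Phi}, $p$ minimizes the associated $\Phi$ on $I$, so it solves \eqref{e:vi} with $v=v_K$. Conversely, any solution of \eqref{e:vi} is the unique minimizer of its $\Phi$ on $I$, and hence the unique minimizer of $D$ on $I$.

So \eqref{e:vi} has a unique solution $C_K(I)$, and for \emph{every} choice of $\nu$ this is the unique minimizer of $D$ on $I$. It follows that $C_K$ is acyclic and $C_K(\Delta)=\mu$. Condition \eqref{e:vi} passes to limits in $(K,I,p)$. By uniqueness and compactness, $(K,I)\mapsto C_K(I)$ is uniformly continuous. Thus $K\mapsto C_K$ is a continuous map into $\mathscr R$.

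\medskip\noindent\textbf{Step 5.} \emph{If $K$ is uncountable, then $C_K\in\mathscr R_c$.}

In this case $K$ contains a Cantor set and so carries an atomless $\nu$. The corresponding $D$ is continuous. It has a unique minimizer on every $I\in\mathscr C$, so it is a distance function, and it represents $C_K$.

\medskip\noindent\textbf{Step 6.} \emph{If $K$ is countable, then $C_K\notin\mathscr R_c$.}

Suppose a continuous distance $d$ represents $C_K$. By Proposition \ref{p:dist}(i), $d$ is strictly quasiconvex, so it increases strictly along rays from $\mu$. Work in the plane $z=0$, where $r=\|x\|$. Fix $r_0\in(1,3/2)$, and let $c$ be the value of $d$ at radius $r_0$ and angle $0$. The planar set $B=\{d\le c\}$ is compact and convex, with the origin in its interior. Its boundary is therefore a curve $r=R(\theta)$ with $R$ Lipschitz and $R(0)=R(2\pi)=r_0$.

Let $p$ be a boundary point with $1<R(\theta)<2$. It is interior to $\Delta$, so $d(p)=c$. Let $\ell$ be the line in the plane through $p$ orthogonal to $v_K(p)$. By \eqref{e:vi}, $p=C_K(\ell\cap\Delta)$. So $\ell$ meets $B$ only at $p$, and it supports $B$. If $R$ is differentiable at $\theta$, then $\ell$ is the tangent line, which means $R'=\kappa R$. In terms of
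\[y(t)=t+\delta^{-1}\log(R(2\pi t)-1),\]
this equation reads $y'=f_K(y)$. It holds almost everywhere while $1<R<2$, and hence everywhere on that range, since its right side is continuous.

On that range, $\log(R(2\pi t)-1)$ has derivative at most $\delta(A+1)\le1/2$ in absolute value. Since $0<r_0-1<1/2$, the curve stays in $1<R<2$ for the whole turn. So $y$ is a nondecreasing $C^1$ solution on $[0,1]$, and $y(1)=y(0)+1$.

By a change of variables, the set of $t\in[0,1]$ with $f_K(y(t))>0$ has measure $T_K\le1/2$. Thus $y(t)\in K+\Z$ on a set of positive measure. As $K+\Z$ is countable and $y$ is monotone, $y$ equals some element of $K+\Z$ on a nondegenerate interval. Its graph therefore meets the countable set $\mathbb Q\times(K+\Z)$.

This holds for every $r_0\in(1,3/2)$. But distinct values of $r_0$ give distinct levels $c$, and hence disjoint graphs. This is a contradiction.

\medskip\noindent\textbf{Step 7.} \emph{The set $\mathscr R_c$ is complete analytic.}

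Consider pairs $(C,d)$ with $C\in\mathscr R$ and $d$ continuous on $\Delta$, under the uniform metrics. The condition that $C(I)$ minimize $d$ on $I$ for all $I$ is closed. Strict quasiconvexity of $d$ is the intersection, over $j\ge2$, of the open conditions
\[d(\alpha a+(1-\alpha)b)<\max\{d(a),d(b)\}\quad\text{whenever }\|a-b\|\ge1/j\text{ and }\alpha\in[1/j,1-1/j].\]
By Proposition \ref{p:dist}(i), $\mathscr R_c$ is the projection of the Borel set of pairs satisfying both requirements. So it is analytic.

Hurewicz's theorem \citep[Theorem 27.5]{Kec} states that, for an uncountable Polish space, the uncountable compact subsets form a complete analytic set in the space of all compact subsets. Apply it to $Q$, and send the empty set, an isolated point, to $C_{\{0\}}$. By Steps 4--6, this complete analytic set is a continuous preimage of $\mathscr R_c$. Hence $\mathscr R_c$ is complete analytic and is not co-analytic. A countable collection of universal axioms defines a co-analytic set, so it cannot characterize $\mathscr R_c$. \qed

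\end{document}
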